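# π₁-injective bounding with linear groups, and the size of finite bounding groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Wang proved that a null-bordant closed oriented manifold $M$ with finite, or residually finite, fundamental group bounds $\pi_1$-injectively a manifold $W$ whose fundamental group has the same property. We prove that linearity is also inherited: $\pi_1W$ can be a special linear group over a Laurent polynomial ring. This applies to every closed oriented 3-manifold. For finite $G=\pi_1M$ we show that $\pi_1W$ can be $G\wr\mathbb Z/m$ with $m=O(|G|)$. The least possible order of $\pi_1W$ is polynomial in $|G|$ in dimension 3, but can be exponential in a power of $|G|$ in dimensions 6, 7 and at least 9. Residual $p$-finiteness, residual solvability, nilpotence and amenability are inherited as well.

## 1. Introduction

Throughout, $M$ is a closed connected oriented smooth $n$-manifold, $n\ge3$, which is an oriented boundary, and $G=\pi_1M$. We say that **$M$ bounds with group $\Gamma$** if $M=\partial W$ for a compact connected oriented smooth manifold $W$ such that $\pi_1W\cong\Gamma$ and $\pi_1M\to\pi_1W$ is injective. Lin and Wang [LW, Question 1.1] ask which properties of $M$ can be passed on to $W$.

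### Known results

Hausmann [Ha] proved that $M$ always bounds with some group. Davis, Januszkiewicz and Weinberger [DJW] showed that $W$ can be aspherical if $M$ is. The main theorem of Lin and Wang [LW, Theorem 1.2] has two parts:

1. If $G$ is residually finite, then $M$ bounds with a residually finite group. In particular, every closed oriented 3-manifold does.
2. If $G$ is finite, then $M$ bounds with a finite group.

Part 1 also follows from work of Lafont and Ruffoni, with an appendix by Groves and Manning [LR]. Their construction preserves asphericity and makes $G$ separable. It gives a virtually special, hence linear, group when $G$ is hyperbolic and virtually compact special.

The group in part 2 is an unspecified finite quotient of an iterated HNN extension. Lin and Wang define $O_b(M)$ to be the least possible index of $G$ in $\pi_1W$. They compute it for the lens spaces $L(p,q)$ with $p\ge5$ prime, but give no general bound.

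### New results

By a *Laurent ring* we mean a ring $R=A[x_1^{\pm1},\dots,x_d^{\pm1}]$, where $d\ge0$ and $A$ is $\mathbb F_p$ or $\mathbb Z[1/a]$ with $a\ge1$.

**Theorem A.** *If $G$ is linear over a field, then $G$ embeds in $GL_r(R)$ for some $r$ and some Laurent ring $R$ of the same characteristic. For any Laurent ring $R$ over which $G$ is linear, $M$ bounds with group $SL_N(R)$ for all sufficiently large $N$.*

For example, if $G$ is linear over $\mathbb Z$, then $M$ bounds with group $SL_N(\mathbb Z)$. Every closed oriented 3-manifold is a boundary, and recent preprints of Wu–Ye [WY] and Wise [Wi] prove that all compact 3-manifold groups are linear over $\mathbb C$. This gives the following corollary, which is our only use of those preprints.

**Corollary.** *Every closed connected oriented 3-manifold bounds $\pi_1$-injectively a compact oriented 4-manifold whose fundamental group is linear over $\mathbb C$.*

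Finitely generated linear groups are residually finite, so this strengthens the 3-dimensional theorem of Lin and Wang. The next two theorems strengthen their result on finite groups.

**Theorem B.** *If the oriented bordism class of $M\to BG$ has finite order $e$, then $M$ bounds with group*
$$G\wr\mathbb Z/m,\qquad m=e\prod_{p\mid e}p^{\lfloor\log_pn\rfloor},$$
*where the product is over primes. This applies whenever $G$ is finite. In that case every prime factor of $m$ divides $|G|$, and $m\le\kappa_n|G|$ for a constant $\kappa_n$ depending only on $n$.*

In particular, $\pi_1W$ can be a finite $p$-group, or a finite solvable group, if $G$ is one.

Let $\Phi_n(s)$ be the least integer such that every $M$ of dimension $n$ with $|G|\le s$ bounds with a group of order at most $\Phi_n(s)$. Equivalently, $\Phi_n(s)$ is the maximum of $|G|\,O_b(M)$ over these $M$.

**Theorem C.** *There are absolute constants $c,C>0$ such that:*

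1. *$\Phi_n(s)\le\exp(2\kappa_n\,s\log s)$ for all $n\ge3$.*
2. *$\Phi_3(s)\le s^C$.*
3. *If $n\ge6$ and $n\ne8$, then $\Phi_n(s)\ge\exp(s^c)$ for all large $s$.*

So in the dimensions of part 3, $\log\log\Phi_n(s)$ has order $\log s$, and the bound in part 1 is optimal up to the exponent of $s$.

The last theorem strengthens the residually finite case in all dimensions. A *root class* is a class of groups that contains a nontrivial group and is closed under subgroups and unrestricted wreath products (compare [Gr]). Examples are finite groups, finite $p$-groups, finite solvable groups, solvable groups, and torsion-free solvable groups.

**Theorem D.**

1. *$M$ bounds with a single group $\Gamma$ such that, for every root class $\mathcal C$, if $G$ is residually $\mathcal C$ then so is $\Gamma$.*
2. *If $G$ is nilpotent, or virtually nilpotent, then $M$ bounds with a group having the same property.*
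3. *If $G$ is amenable, or elementary amenable, then $M$ bounds with a group having the same property.*

We do not claim that our manifolds $W$ are aspherical when $M$ is. We also leave open the growth of $\Phi_n$ for $n=4,5,8$.

## 2. Reduction to bordism

Write $\Omega_i(H)$ for the oriented bordism group of $BH$, and $\tilde\Omega_i(H)$ for the kernel of $\Omega_i(H)\to\Omega_i(1)$. Conjugate homomorphisms induce the same map on these groups, and the trivial homomorphism induces zero on $\tilde\Omega_i$. Since $M$ bounds, it defines a class $[M]\in\tilde\Omega_n(G)$.

The following lemma is standard; compare [LW, Proposition 2.2].

**Lemma 2.1.** *If $\Gamma$ is finitely presented and $\phi:G\to\Gamma$ is injective with $\phi_*[M]=0$, then $M$ bounds with group $\Gamma$.*

*Proof.* Choose a null-bordism $W\to B\Gamma$ and discard its closed components. Take connected sums with copies of $S^1\times S^n$ to make $\pi_1W\to\Gamma$ surjective. The kernel is the normal closure of finitely many elements, because $\Gamma$ is finitely presented. Represent these by disjoint circles in the interior of $W$. Their normal bundles are trivial and $\dim W\ge4$, so surgery on them kills exactly the kernel. The inclusion of $M$ now induces $\phi$. ∎

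## 3. Linear groups

**Lemma 3.1.** *A finitely generated group $G$ that is linear over a field is linear over a Laurent ring of the same characteristic.*

*Proof.* Let $k$ be the prime field. The matrix entries of $G$ generate a finite extension of some rational function field $k(t_1,\dots,t_d)$. By restriction of scalars, $G$ is linear over $k(t_1,\dots,t_d)$. Since $G$ is finitely generated, it is linear over
$$B=k[t_1^{\pm1},\dots,t_d^{\pm1}][1/f]=k[t_1^{\pm1},\dots,t_d^{\pm1},y^{\pm1}]/(y-f)$$
for some nonzero polynomial $f(t_1,\dots,t_d)$.

We use a multiplicative form of Nagata's proof of Noether normalization. Substitute $t_j=x_jy^{b_j}$, choosing the integers $b_j$ so that distinct monomials of $y-f$ acquire distinct degrees in $y$. Put $L=k[x_1^{\pm1},\dots,x_d^{\pm1}]$. As an element of $L[y^{\pm1}]$, the relation $y-f$ has at least two nonzero coefficients, and each of them is a unit of $L$. Up to a unit, it is therefore a monic polynomial of positive degree with unit constant term.

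Hence $B$ is a free $L$-module of finite rank, and $G$ is linear over $L$. In characteristic zero, finite generation lets us replace $k=\mathbb Q$ by some $\mathbb Z[1/a]$. ∎

Fix a Laurent ring $R=A[x_1^{\pm1},\dots,x_d^{\pm1}]$. We use the following results; for (K1)–(K4) see [We, Chapters III–V].

- **(K1)** Block sum $\oplus$, defined by interleaving coordinates, makes $BGL(R)^+$ an H-space. Thus $(\alpha\oplus\beta)_*=\alpha_*+\beta_*$ on $K_i(R)$, $i\ge1$, for endomorphisms $\alpha,\beta$ of $GL(R)$. The universal cover of $BGL(R)^+$ is $BE(R)^+$.
- **(K2)** By the fundamental theorem for regular rings, with $K_j(A)=0$ for $j<0$,
$$K_i(R)=\bigoplus_{J\subset\{1,\dots,d\}}K_{i-|J|}(A)\cdot\prod_{j\in J}[x_j].$$
- **(K3)** (Quillen.) The groups $K_i(A)$ are finitely generated, and $K_i(\mathbb F_p)$ is finite for $i>0$. By localization, $K_i(\mathbb Z)\to K_i(\mathbb Z[1/a])$ is a rational isomorphism for $i\ge2$.
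- **(K4)** (Stability; see also [vdK].) For large $N$, we have $SL_N(R)/E_N(R)\cong SK_1(R)$, and the kernel of $St_N(R)\to E_N(R)$ is isomorphic to $K_2(R)$.
- **(K5)** The Steinberg group $St_N(R)$ is finitely presented for $N\ge4$ [RS, KM].
- **(K6)** (Borel [Bo].) $K_i(\mathbb Z)\otimes\mathbb Q=0$ for even $i>0$. The stable symplectic group satisfies $H_i(Sp(\mathbb Z);\mathbb Q)=0$ for odd $i$.

By (K2) and (K3), each $K_i(R)$ is finitely generated, and $K_1(R)=A^\times\oplus\mathbb Z^d=R^\times$. So $SL(R)=E(R)$. By (K4), for large $N$ the group $SL_N(R)$ is the quotient of $St_N(R)$ by a finitely generated subgroup. With (K5) this gives:

$$SL_N(R)\text{ is finitely presented for all large }N.\tag{3.1}$$

The key step is to cancel the K-theory of $R$ by a sum of automorphisms.

**Proposition 3.2.** *There is an injective endomorphism $\theta$ of $GL(R)$ that preserves $SL(R)$ and induces zero on $K_i(R)$ for $2\le i\le n$.*

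*Proof.* Let $\tau(g)=(g^{T})^{-1}$, and let $\epsilon_j$ be the automorphism of $GL(R)$ induced by $x_j\mapsto x_j^{-1}$. These commuting involutions define an action of $E=(\mathbb Z/2)^{d+1}$ that preserves $SL(R)$. Fix $i\ge2$. We claim that the endomorphism
$$\nu=\sum_{\sigma\in E}\sigma_*=(1+\tau_*)\prod_{j=1}^d(1+\epsilon_{j*})$$
of $K_i(R)$ has finite image.

Since $[x_j^{-1}]=-[x_j]$, the map $\epsilon_{j*}$ acts by $-1$ on the summands of (K2) with $j\in J$, and by $+1$ on the others. So $\prod_j(1+\epsilon_{j*})$ has image in $K_i(A)$. This proves the claim when $A=\mathbb F_p$.

When $A=\mathbb Z[1/a]$, by (K3) and (K6) it suffices to show that $1+\tau_*$ vanishes on $K_i(\mathbb Z)\otimes\mathbb Q$ for odd $i$. This map is induced by $g\mapsto g\oplus\tau(g)$, which factors through $Sp(\mathbb Z)$. By (K6), that homomorphism induces zero on $H_i(GL(\mathbb Z);\mathbb Q)$. The rational Hurewicz map of the H-space $BGL(\mathbb Z)^+$ is injective, by the Cartan–Serre theorem. The claim follows.

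Choose $k\ge1$ with $k\nu=0$ on $K_i(R)$ for $2\le i\le n$. Let $\theta$ be the block sum of $k$ copies of each $\sigma\in E$. It is injective, and $\theta_*=k\nu$ by (K1). ∎

**Proof of Theorem A.** The first assertion is Lemma 3.1. Now let $G\le GL_r(R)$. The map $g\mapsto\operatorname{diag}(g,\det g^{-1})$ gives an embedding $\rho:G\to SL(R)$. The space $Y=BSL(R)^+$ is simply connected, and $\theta$ induces a self-map $\theta^+$ of $Y$ that is zero on $\pi_i$ for $i\le n$.

Triangulate $M$ and let $1\le i\le n$. Suppose $f:M\to Y$ is null-homotopic on the $(i-1)$-skeleton. After a homotopy, its restriction to the $i$-skeleton factors through a wedge of $i$-spheres. Hence $\theta^+f$ is null-homotopic on the $i$-skeleton. By induction, $(\theta^+)^nf$ is null-homotopic for every $f:M\to Y$.

Put $\phi=\theta^n\rho$, which is injective. The composite $M\to BSL(R)\to Y$ induced by $\phi$ is null-homotopic. It is therefore null-bordant, since $M$ bounds. The map $BSL(R)\to Y$ is an isomorphism on homology, hence on bordism. So $\phi_*[M]$ vanishes in
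$$\Omega_n(SL(R))=\varinjlim_N\Omega_n(SL_N(R)).$$
Thus, for all large $N$, we have $\phi(G)\le SL_N(R)$ and $\phi_*[M]=0$ in $\Omega_n(SL_N(R))$. Apply (3.1) and Lemma 2.1. ∎

## 4. Finite groups: the construction and upper bounds

Let $H$ be a group and $I$ a finite set. For $J\subset I$, define $\delta_J:H\to H^I$ by placing $h$ in the coordinates belonging to $J$ and $1$ in the others. For $x\in\tilde\Omega_i(H)$ put
$$x_J=\sum_{K\subset J}(-1)^{|J\setminus K|}\,\delta_{K*}x\ \in\ \tilde\Omega_i(H^I).$$
Then $x_\emptyset=0$, and Möbius inversion gives $\delta_{I*}x=\sum_{J\subset I}x_J$. The next lemma is the classical nilpotence of the reduced diagonal.

**Lemma 4.1.** *If $|J|>i$, then $x_J=0$.*

*Proof.* By naturality we may assume $J=I$. Let $X$ be a CW model of $BH$ with one vertex, and let $\varepsilon:X\to X$ be the constant map. Under the splitting $\Sigma^\infty X_+\simeq\mathbb S\vee\Sigma^\infty X$, the stable map $1-\varepsilon$ is the projection to the second summand.

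So the self-map $(1-\varepsilon)^{\wedge I}$ of $\Sigma^\infty(X^I)_+$ factors through $\Sigma^\infty X^{\wedge I}$. All cells of this spectrum have dimension at least $|I|>i$. Hence $(1-\varepsilon)^{\wedge I}$ induces zero on $\Omega_i(H^I)$. Expanding the product shows that it sends $\delta_{I*}x$ to $x_I$. ∎

**Proposition 4.2.** *Let $x\in\tilde\Omega_n(H)$ have finite order $e$, and let $m=e\prod_{p\mid e}p^{\lfloor\log_pn\rfloor}$. Then the diagonal embedding $H\to H^m\le H\wr\mathbb Z/m$ kills $x$.*

*Proof.* Take $I=\mathbb Z/m$. By Lemma 4.1, $\delta_{I*}x$ is the sum of the $x_J$ with $1\le|J|\le n$. Each $x_J$ is killed by $e$. Translation of $I$ is induced by conjugation in $H\wr\mathbb Z/m$. So the image of $x_J$ in $\Omega_n(H\wr\mathbb Z/m)$ depends only on the translation orbit of $J$.

Let $t$ be the order of the stabilizer of $J$. The stabilizer acts freely on $J$, so $t\le n$. Also $t$ divides $m$, so its prime factors divide $e$. It follows that $t$ divides $m/e$. The size $m/t$ of the orbit is therefore a multiple of $e$, and each orbit contributes zero. ∎

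**Lemma 4.3.** *There is an integer $c_n\ge1$ such that $c_n|G|$ kills $\tilde\Omega_n(G)$ for every finite group $G$. A power of $|G|$ also kills $\tilde\Omega_n(G)$.*

*Proof.* The order $|G|$ kills the reduced homology of $G$ with any constant coefficients. The second assertion thus follows from the Atiyah–Hirzebruch spectral sequence.

The products of the Thom class with the Pontryagin monomials define a map of spectra
$$MSO\to P=\prod_\omega\Sigma^{4|\omega|}H\mathbb Z,$$
where $\omega$ runs over partitions. By Thom's theorem, this is a rational equivalence. Both spectra are connective with finitely generated homotopy groups. So the fibre $F$ is bounded below and has finite homotopy groups.

By the spectral sequence, $c_n=\prod_{i<n}|\pi_iF|$ kills $\tilde F_n(BG)$. The group $\tilde P_n(BG)$ is a sum of reduced homology groups of $G$, so $|G|$ kills it. Now use the exact sequence $\tilde F_n(BG)\to\tilde\Omega_n(G)\to\tilde P_n(BG)$. ∎

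**Proof of Theorem B and Theorem C(1).** The group $G\wr\mathbb Z/m$ is finitely presented. Theorem B follows from Proposition 4.2 and Lemmas 2.1 and 4.3, with $\kappa_n=c_n\operatorname{lcm}(1,\dots,n)$. If $G=1$, then $m=1$. Otherwise the wreath product has order $m|G|^m\le|G|^{2m}$, which gives C(1). ∎

**Proof of Theorem C(2).** Here $\Omega_3=H_3(-;\mathbb Z)$, and we may assume $G\neq1$. By Perelman's elliptization theorem, $G$ is a subgroup of $SO(4)$ acting freely on $S^3$. By Jordan's theorem, $G$ has an abelian normal subgroup $Z$ of index at most an absolute constant $b$. Since $Z$ acts freely on a sphere, $Z\cong\mathbb Z/k$ for some $k$. Put
$$Q=G/Z,\qquad H=Z^Q\rtimes\bigl(Q\times(\mathbb Z/k)^\times\bigr),$$
where the units act as scalars. Then $|H|\le b|G|^{b+1}$.

The Kaloujnine–Krasner embedding $\phi:G\to Z\wr Q\le H$ maps $Z$ into $Z^Q$. So, for each unit $u$, the homomorphisms $z\mapsto\phi(z)$ and $z\mapsto\phi(z^u)$ on $Z$ are conjugate in $H$. The automorphism $z\mapsto z^u$ acts on $H_3(Z)\cong\mathbb Z/k$ by $u^2$.

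Let $k'\mid k$ be the order of the image of $H_3(Z)$ in $H_3(H)$. We have shown that $u^2\equiv1\pmod{k'}$ for every unit $u$ modulo $k$. Every unit modulo $k'$ lifts to a unit modulo $k$, so $k'$ divides 24.

By the transfer, $|Q|[M]$ comes from $H_3(Z)$. Hence $\phi_*[M]$ has order at most $24b$. By Proposition 4.2 and Lemma 2.1, $M$ bounds with group $H\wr\mathbb Z/m$ for some $m\le144b$. This group has order at most $|G|^C$ for an absolute constant $C$. ∎

## 5. Finite groups: the lower bound

We show that a small finite group containing $PSL_2(p)$ has a representation of small degree in characteristic $p$. A characteristic class of that representation then obstructs bounding. The first lemma uses the classification of finite simple groups.

**Lemma 5.1.** *There is an absolute constant $C_0$ with the following property. If $S$ is a nonabelian simple subgroup of a finite group $\Gamma$, then there are a prime $\ell$ and a representation $\Gamma\to GL_D(\mathbb F_\ell)$, faithful on $S$, with $D\le C_0(\log|\Gamma|)^2$.*

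*Proof.* The intersection of the centralizers of the chief factors of $\Gamma$ is nilpotent [Ro, 5.2.9]. So $S$ acts nontrivially, hence faithfully, on some chief factor $T^a$ with $T$ simple. If $T$ is abelian, this action is the required representation.

Otherwise $\Gamma$ maps to $\operatorname{Aut}(T)\wr\operatorname{Sym}(a)$, injectively on $S$. It suffices to find a faithful representation of $\operatorname{Aut}(T)$ over a prime field of degree $O((\log|T|)^2)$. Indeed, the wreath product then has a faithful representation of $a$ times that degree, and $a\log|T|\le\log|\Gamma|$.

We may ignore finitely many $T$. For an alternating group of degree at least 7, use the permutation representation of the symmetric group. For $T$ of Lie type, of rank $r$ over $\mathbb F_{\ell^f}$, the standard tables [KL, Chapter 5] give
$$r^2f=O(\log|T|),\qquad|\operatorname{Out}(T)|=O(rf),$$
and an embedding $T\le PGL_b(\mathbb F_{\ell^{f'}})$ with $b=O(r)$ and $f'=O(f)$. Conjugation on $b\times b$ matrices is a faithful representation of $T$ over $\mathbb F_\ell$ of degree $O(r^2f)$. The induced representation of $\operatorname{Aut}(T)$ is faithful, of degree $O(r^3f^2)=O((\log|T|)^2)$. ∎

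Let $\beta$ denote the mod $q$ Bockstein.

**Lemma 5.2.** *Let $p,q$ be odd primes such that $q$ divides $p-1$ exactly once. Let $\zeta\in\mathbb F_p^\times$ have order $q$, and let $h\in PSL_2(p)$ be the image of $\operatorname{diag}(\zeta,\zeta^{-1})$. Let $z\in H^1(\langle h\rangle;\mathbb F_q)$ be dual to $h$.*

*If $\rho:PSL_2(p)\to GL_D(\mathbb F_p)$ is faithful and $D^3<q$, then some class in $H^3(GL_D(\mathbb F_p);\mathbb F_q)$ pulls back on $\langle h\rangle$ to a nonzero multiple of $z\,\beta z$.*

*Proof.* For $1\le t\le D<q$, the prime $q$ divides $p^t-1$ exactly once. So the diagonal group $P=\langle\zeta\rangle^D$ is a Sylow $q$-subgroup of $GL_D(\mathbb F_p)$. Its normalizer is the monomial group, which acts on $P$ by permuting coordinates.

Since $P$ is abelian, Swan's theorem [AM, II.6.8] says that the image of restriction to $P$ consists of all normalizer-invariant classes. Let $y_1,\dots,y_D\in H^1(P;\mathbb F_q)$ be the coordinate classes. Then $\sum_t y_t\,\beta y_t$ extends to a class $u$ on $GL_D(\mathbb F_p)$.

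The irreducible representations of $SL_2(p)$ in characteristic $p$ are the symmetric powers $\operatorname{Sym}^b(\mathbb F_p^2)$, $0\le b<p$, with weights $b,b-2,\dots,-b$. The composition factors of $\rho$ have $b<D$. They are not all trivial, because $PSL_2(p)$ is not a $p$-group. So $\rho(h)$ is conjugate to $\operatorname{diag}(\zeta^{a_1},\dots,\zeta^{a_D})$ for integers $|a_t|<D$, not all zero.

The pullback of $u$ is therefore $\bigl(\sum_ta_t^2\bigr)z\,\beta z$, and $0<\sum_ta_t^2<D^3<q$. ∎

**Proof of Theorem C(3).** Every $n\ge6$ other than 8 can be written as $n=3j+4k$ with $1\le j\le4$ and $k\ge0$. Let $q>n$ be prime. By Linnik's theorem [IK, Chapter 18], there are primes
$$p_i\equiv1+iq\pmod{q^2},\qquad p_i\le q^{L}\qquad(1\le i\le j),$$
where $L$ is an absolute constant. They are distinct, and $q$ divides each $p_i-1$ exactly once. Put $S_i=PSL_2(p_i)$ and $G=S_1\times\dots\times S_j$, so that $|G|\le q^{12L}$. Choose $h_i\in S_i$ as in Lemma 5.2.

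Let
$$M_0=L(q,1)^j\times\mathbb{CP}^{2k}.$$
Map $M_0$ to $BG$ by sending a generator of the fundamental group of the $i$th lens space to $h_i$. Surgeries on 0-spheres and circles, as in Lemma 2.1, give a manifold $M$ that is bordant to $M_0$ over $BG$ and for which $\pi_1M\to G$ is an isomorphism. Since lens spaces bound, so does $M$.

Suppose $M$ bounds with a finite group $\Gamma\ge G$. Then $M_0\to B\Gamma$ is null-bordant. We claim that
$$C_0(\log|\Gamma|)^2\ge q^{1/3}.\tag{5.1}$$

Assume not. Lemma 5.1 gives representations $\rho_i$ of $\Gamma$ over prime fields, faithful on $S_i$, of degree less than $q^{1/3}$.

A nontrivial representation of $PSL_2(p)$, $p\ge5$, in characteristic different from $p$ has degree at least $(p-1)/2$. Indeed, a nontrivial unipotent element has a primitive $p$th root of unity as an eigenvalue, and it is conjugate to its $a^2$th power for every $a\in\mathbb F_p^\times$. Since $(p_l-1)/2>q^{1/3}$ for every $l$, it follows that $\rho_i$ is defined over $\mathbb F_{p_i}$ and is trivial on $S_l$ for $l\ne i$.

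Lemma 5.2 now gives classes $u_i\in H^3(\Gamma;\mathbb F_q)$ with the following property. On $M_0$, the class $u_i$ pulls back to a nonzero multiple of $z\,\beta z$ from the $i$th lens space factor. The class $z\,\beta z$ generates $H^3(L(q,1);\mathbb F_q)$.

Let $\wp$ be the first Pontryagin class of $M_0$. Lens spaces are parallelizable, so $\wp=(2k+1)v^2$, where $v$ is the hyperplane class of $\mathbb{CP}^{2k}$. As $q>2k+1$, we get
$$\langle u_1\cdots u_j\,\wp^k,[M_0]\rangle\ne0\quad\text{in }\mathbb F_q.$$
This characteristic number is an invariant of bordism over $B\Gamma$. The contradiction proves (5.1).

Given a large $s$, use Bertrand's postulate to choose $q$ between $\frac12s^{1/(12L)}$ and $s^{1/(12L)}$. Then $|G|\le s$. By (5.1), $\Phi_n(s)\ge\exp(s^c)$ for any fixed $c<1/(72L)$ and all large $s$. ∎

## 6. Residual properties, nilpotence and amenability

Let $I=\{0,1,\dots,n\}$. Call an injective homomorphism $\psi:G^I\to\Gamma$ *absorbing* if $\psi\delta_J$ and $\psi\delta_{J\cup\{0\}}$ are conjugate in $\Gamma$ for every nonempty $J\subset\{1,\dots,n\}$.

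The idea of conjugating a factor to a diagonal comes from the mitotic groups of Baumslag–Dyer–Heller [BDH] and the binate groups of Berrick [Be]. It is also the basis of [LW]. Using $n+1$ factors lets us kill all degrees up to $n$ in one step.

**Lemma 6.1.** *If $\psi$ is absorbing, then the embedding $\psi\delta_{\{0\}}:G\to\Gamma$ induces zero on $\tilde\Omega_i$ for all $i\le n$.*

*Proof.* Let $x\in\tilde\Omega_i(G)$. By Lemma 4.1, $\psi_*x_I=0$. In this alternating sum, the terms indexed by $J$ and $J\cup\{0\}$ cancel for each nonempty $J\subset\{1,\dots,n\}$. The term indexed by $\emptyset$ is zero. Only $\pm(\psi\delta_{\{0\}})_*x$ remains. ∎

By Lemma 2.1, $M$ therefore bounds with any finitely presented group that is the target of an absorbing homomorphism.

**The basic example.** For any group $G$, consider the unrestricted wreath product
$$U(G)=\operatorname{Map}(G^n,G)\rtimes G^n,\qquad(a\cdot f)(y)=f(a^{-1}y).$$
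Write $\bar g$ for the constant function with value $g$, and embed $G^I=G\times G^n$ by $\psi(g,a)=\bar g\,a$. Let $t_j$ be the function $y\mapsto y_j$. Then
$$a\cdot t_j=\bar a_j^{\,-1}t_j,\qquad\text{so}\qquad t_j\,a\,t_j^{-1}=\bar a_j\,a.\tag{6.1}$$
Thus $t_j$ conjugates $\psi\delta_J$ to $\psi\delta_{J\cup\{0\}}$ whenever $j\in J$, and $\psi$ is absorbing.

**Proof of Theorem D(1).** Form the multiple HNN extension
$$\Gamma(G)=\bigl\langle G^I,\ t_J\ \bigm|\ t_J\,\delta_J(g)\,t_J^{-1}=\delta_{J\cup\{0\}}(g)\text{ for }g\in G\bigr\rangle,$$
with one stable letter for each nonempty $J\subset\{1,\dots,n\}$. It is finitely presented, and the inclusion of $G^I$ is absorbing. So $M$ bounds with group $\Gamma(G)$.

Suppose $G$ is residually $\mathcal C$. By the Kaloujnine–Krasner embedding, $\mathcal C$ is closed under extensions. It contains $\mathbb Z$ or some $\mathbb Z/p$, hence all finitely generated torsion-free nilpotent groups or all finite $p$-groups. So free groups are residually $\mathcal C$.

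Write $1\ne\gamma\in\Gamma(G)$ as a reduced word with coefficients in $G^I$. Choose a homomorphism $G\to Q\in\mathcal C$ that is injective on the finite set consisting of $1$ and all coordinates of these coefficients. Membership in $\delta_J(G)$ or $\delta_{J\cup\{0\}}(G)$ is defined by equations of the forms $g_i=1$ and $g_i=g_l$. So the word remains reduced in $\Gamma(Q)$. By Britton's lemma, the image $\bar\gamma$ of $\gamma$ is nontrivial.

The basic example gives a homomorphism $\Gamma(Q)\to U(Q)\in\mathcal C$ that is injective on $Q^I$. Its kernel $K$ acts freely on the Bass–Serre tree, so $K$ is free. Put $Q'=\Gamma(Q)/K\in\mathcal C$.

If $\bar\gamma\notin K$, we are done. Otherwise choose $K\to P\in\mathcal C$ not killing $\bar\gamma$. The Kaloujnine–Krasner embedding gives a homomorphism
$$\Gamma(Q)\to K^{Q'}\rtimes Q'\to P^{Q'}\rtimes Q'\in\mathcal C$$
that does not kill $\bar\gamma$. ∎

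**Proof of Theorem D(2).** Suppose $G$ is nilpotent. Let $B\le\operatorname{Map}(G^n,G)$ be generated by the constant functions and $t_1,\dots,t_n$. It is finitely generated and nilpotent, and it is $G^n$-invariant by (6.1). Put $\Gamma=B\rtimes G^n$. The map $\psi:G^I\to\Gamma$ is absorbing.

By (6.1), $G^n$ acts trivially both on the image of the constants in $B/[B,B]$ and on the quotient by that image. So $\Gamma/[B,B]$ is nilpotent. P. Hall's criterion [Ro, 5.2.10] states that a group $\Gamma$ with a nilpotent normal subgroup $B$ is nilpotent if $\Gamma/[B,B]$ is. Hence $\Gamma$ is nilpotent. Being finitely generated, it is finitely presented, and $M$ bounds with group $\Gamma$.

Now suppose $G$ has a nilpotent normal subgroup $H$ with finite quotient $Q$. The construction above embeds $H$ in a finitely generated nilpotent group $H'$. We have the natural isomorphism
$$\tilde\Omega_*(-)\otimes\mathbb Q\cong\tilde H_*(-;\mathbb Q)\otimes\Omega_*(1).$$
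By Lemma 6.1, $H\to H'$ is therefore zero on rational homology in degrees $1,\dots,n$. By the Künneth formula, so is $H^Q\to(H')^Q$. The same holds for $H\wr Q\to H'\wr Q$, because the rational homology of $H^Q$ surjects onto that of $H\wr Q$.

Hence the embedding $G\le H\wr Q\le H'\wr Q$ sends $[M]$ to a class of finite order. By Proposition 4.2 and Lemma 2.1, $M$ bounds with a virtually nilpotent group $(H'\wr Q)\wr\mathbb Z/m$. ∎

One cannot replace "nilpotent" by "abelian". Any embedding of $\mathbb Z^n$ in an abelian group is injective on $H_n(-;\mathbb Q)$, so the torus does not bound with an abelian group.

**Proof of Theorem D(3).** Let $X=I\times\{0,1,2,\dots\}$, a union of $n+1$ rays. Let $\mathcal H$ be Houghton's group of those permutations of $X$ that are eventually a translation along each ray. It is an extension of $\mathbb Z^n$ by the finitary symmetric group of $X$, so it is elementary amenable and 2-transitive. It is finitely presented because there are at least three rays [Br]. Its point stabilizers are isomorphic to $\mathcal H$.

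Let $F$ be the group of functions $X\to G$ that are eventually constant on each ray, and put $\Gamma=F\rtimes\mathcal H$. Taking eventual values gives an exact sequence
$$1\to G\wr_X\mathcal H\to\Gamma\to G^{n+1}\to1,$$
where $G\wr_X\mathcal H$ is the restricted permutational wreath product.

By Cornulier's theorem [Co], such a wreath product of finitely presented groups is finitely presented if the point stabilizers are finitely generated and there are finitely many orbits on $X^2$. So $\Gamma$ is finitely presented. The exact sequence also shows that $\Gamma$ is amenable, or elementary amenable, if $G$ is.

Let $X_0=\{(0,0)\}$, and for $j\ge1$ let $X_j$ be the whole $j$th ray. Define $\psi(g_0,\dots,g_n)\in F$ to equal $g_j$ on $X_j$ and $1$ elsewhere. This is an injective homomorphism.

For $j\ge1$, join the rays $j$ and $0$ into a line. Let $s_j\in\mathcal H$ shift this line by one step, with $s_j(j,0)=(0,0)$, and fix the other rays. Then $s_j(X_j)=X_j\cup X_0$. So $s_j$ conjugates $\psi\delta_J$ to $\psi\delta_{J\cup\{0\}}$ whenever $j\in J$. Thus $\psi$ is absorbing, and $M$ bounds with group $\Gamma$. ∎
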